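\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Prime countable-dimensional regular algebras]{A short proof that prime countable-dimensional regular algebras are primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E50, 16D60, 16N60}

\begin{abstract}
Ara and Bell proved that a prime von Neumann regular algebra of countable dimension over a field is primitive. We give a one-page proof from first principles. A determinant shows that, in any algebra, the idempotents lying in a finite-dimensional subspace generate only finitely many ideals. The proof also gives the more general theorem of Ara and Bell, without its hypothesis on the centres of corner rings.
\end{abstract}

\maketitle

\section{Introduction}

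Throughout, $k$ is an arbitrary field. Algebras are associative and need not have an identity, prime rings are nonzero, and ``countable'' includes finite. If $e$ is an idempotent of a $k$-algebra $R$, then $ReR$ is the smallest ideal containing $e$, and it is a $k$-subspace.

A ring $R$ is (\emph{von Neumann}) \emph{regular} if for each $a\in R$ there is $x\in R$ with $a=axa$. When $a\ne0$, the element $ax$ is a nonzero idempotent. So regular rings satisfy the condition
\begin{equation}\tag{$*$}
\text{every nonzero right ideal contains a nonzero idempotent.}
\end{equation}

\subsection*{Previous results}
Kaplansky \cite[p.~2]{K} asked whether every prime regular ring is primitive. Fisher and Snider \cite[Theorem~1.1]{FS} proved that a prime ring satisfying $(*)$ is left and right primitive if it has a countable \emph{cofinal} family of ideals. This means a family of nonzero ideals such that every nonzero ideal contains one of them. In particular, the answer is positive for countable rings. Domanov \cite{D} showed that it is negative in general, and Abrams, Bell and Rangaswamy \cite{ABR} gave further counterexamples.

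Ara and Bell \cite[Theorem~1.1]{AB} proved that every prime regular $k$-algebra of countable dimension is left and right primitive. More generally \cite[Theorem~3.2]{AB}, they proved this for every prime $k$-algebra of countable dimension in which each nonzero right ideal contains a nonzero idempotent $e$ \emph{such that the centre $Z(eRe)$ is a field}.

Theirs is the only earlier proof we know. It treats countable and uncountable fields separately. For uncountable $k$, it writes the extended centroid as a direct limit of centres of multiplier rings, identifies these with centres of corners, and shows by a cardinality argument that they are algebraic over $k$. An induction on finite-dimensional subspaces, using this algebraicity, then produces a countable cofinal family.

\subsection*{What is new}
We keep the first and last steps of that proof: we exhaust $R$ by finite-dimensional subspaces, and we finish with the argument of Fisher and Snider. Everything in between is replaced by the following fact, which holds in every algebra.

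\begin{mainthm}\label{A}
Let $R$ be a $k$-algebra and $V$ a subspace of finite dimension $n$. There are at most $\binom{2n}{n}$ ideals of the form $ReR$ with $e$ an idempotent in $V$.
\end{mainthm}

It yields both theorems of Ara and Bell, with no hypothesis on centres.

\begin{mainthm}\label{B}
Every prime $k$-algebra of countable dimension satisfying $(*)$ is left and right primitive. In particular, every prime regular $k$-algebra of countable dimension is left and right primitive.
\end{mainthm}

Sections~\ref{count} and~\ref{prim} contain the whole proof, including the Fisher--Snider step. It uses only linear algebra and Zorn's lemma, and it is the same for all fields. Section~\ref{compl} contains two complements on which the proof does not depend.

\section{Proof of Theorem~\ref{A}}\label{count}

We first show that, for idempotents in $V$, membership in an ideal is detected by a polynomial of degree at most $n$.

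Let $I$ be an ideal of the algebra $R$, and let bars denote images in $R/I$. Choose a linear projection $\pi$ of $R/I$ onto its subspace $\overline V$. For $x\in V$ define
\[
T_x\colon\overline V\to\overline V,\quad T_x(w)=\pi(\bar x w),
\qquad\text{and}\qquad
p_I(x)=\det(\mathrm{id}-T_x).
\]
(If $\overline V=0$, the determinant is $1$.) Since $T_x$ depends linearly on $x$ and $\dim\overline V\le n$, the function $p_I\colon V\to k$ is given by a polynomial of degree at most $n$ in the $n$ coordinates of $x$.

Let $e\in V$ be idempotent. If $e\in I$, then $T_e=0$. If $e\notin I$, then $T_e$ fixes the nonzero vector $\bar e$. Hence
\begin{equation}\label{ind}
p_I(e)=\begin{cases}1&\text{if }e\in I,\\ 0&\text{if }e\notin I.\end{cases}
\end{equation}

Now let $e_1,\dots,e_m\in V$ be idempotents such that the ideals $I_j=Re_jR$ are distinct. We claim that $p_{I_1},\dots,p_{I_m}$ are linearly independent. Suppose that $\sum_i c_ip_{I_i}=0$ is a nontrivial relation. Among the ideals with nonzero coefficient, choose $I_j$ maximal under inclusion. If $i\ne j$ and $c_i\ne0$, then $I_j\not\subseteq I_i$, so $e_j\notin I_i$. By \eqref{ind}, evaluating the relation at $e_j$ gives $c_j=0$, a contradiction.

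Thus $m$ is at most the number of monomials of degree at most $n$ in $n$ variables, which is $\binom{2n}{n}$. \qed

\medskip

Bounding the size of a family by attaching independent polynomials to its members is a standard device in combinatorics; see \cite{BF}.

\section{Proof of Theorem~\ref{B}}\label{prim}

The algebra $R$ is a countable union of finite-dimensional subspaces. By Theorem~\ref{A}, it has only countably many ideals $ReR$ with $e$ a nonzero idempotent. By $(*)$, every nonzero ideal contains one of them. Theorem~\ref{B} therefore follows from the next lemma, which we prove for completeness.

\begin{lem}[Fisher and Snider \cite{FS}]\label{FSlem}
Let $R$ be a prime ring satisfying $(*)$. Let $I_1,I_2,\dots$ be nonzero ideals, not necessarily distinct, such that every nonzero ideal contains some $I_n$. Then $R$ is left and right primitive.
\end{lem}

\begin{proof}
Use $(*)$ to choose nonzero idempotents $e_1\in I_1$ and $e_{n+1}\in e_nI_{n+1}$ recursively; the right ideal $e_nI_{n+1}$ is nonzero because $R$ is prime. Then $e_n\in I_n$, and $e_me_n=e_n$ for $m\le n$. Consequently the left ideal
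\[
L=\{r\in R: re_n=0\text{ for all sufficiently large }n\}
\]
does not contain $e_1$, but contains $r-re_m$ for all $r\in R$ and all $m$.

By Zorn's lemma, choose a left ideal $M\supseteq L$ maximal subject to $e_1\notin M$. A strictly larger left ideal contains $e_1$, and so contains every element $r=(r-re_1)+re_1$. Thus $M$ is a maximal left ideal. For each $n$ we have $e_1-e_n=e_1-e_1e_n\in M$, so in $R/M$
\[
e_n(e_n+M)=e_n+M=e_1+M\ne0.
\]
Hence $R/M$ is a simple module whose annihilator contains no $I_n$. The annihilator is therefore zero, and $R$ is left primitive.

For right primitivity it suffices to check $(*)$ for the opposite ring. Let $a\neq0$. Then $aR\ne0$ by primeness, so there is a nonzero idempotent $e=ax$. The element $f=xea\in Ra$ satisfies $f^2=f$ and $afx=e\ne0$. So every nonzero left ideal contains a nonzero idempotent.
\end{proof}

\section{Two complements}\label{compl}

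\subsection*{The regular case without determinants}
When $R$ is regular, the following can be used in place of Theorem~\ref{A}.

\begin{prop}\label{reg}
Let $R$ be a prime regular $k$-algebra and $V$ a nonzero finite-dimensional subspace. Then the ideal $D(V)=\bigcap_{0\ne v\in V}RvR$ is nonzero.
\end{prop}

\begin{proof}
By regularity, $v\in RvR$ for all $v\in R$. We use induction on $\dim V$. If $V\subseteq vR$ for every nonzero $v\in V$, as happens when $\dim V=1$, then $V\subseteq D(V)$.

Otherwise choose a nonzero $v\in V$ with $V\not\subseteq vR$, and write $v=vxv$. The linear map $\varphi\colon V\to R$, $\varphi(u)=u-vxu$, kills $v$ but is not zero. So its kernel $K$ and image $W$ are both nonzero and of smaller dimension than $V$. For each nonzero $u\in V$, either $u\in K$, or $RuR$ contains the nonzero element $\varphi(u)$ of $W$. Hence $D(V)\supseteq D(K)\cap D(W)$, which is nonzero by induction and primeness.
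\end{proof}

If $R=\bigcup_nV_n$ with each $V_n$ nonzero and finite-dimensional, then the ideals $D(V_n)$ form a cofinal family, and Lemma~\ref{FSlem} applies.

The splitting into kernel and image is modelled on Case~I of \cite[Lemma~3.1]{AB}, which uses the maps $u\mapsto uxv-vxu$. There the extended centroid is needed when all these maps vanish. With our choice of $\varphi$, the case where all the maps vanish is trivial.

\subsection*{The hypothesis on centres is automatic}
For the algebras in the next statement, \cite[Proposition~3.4]{AB} shows that four conditions are equivalent. One is that $Z(eRe)$ is a field for every nonzero idempotent $e$. Another is that the extended centroid is algebraic over $k$. Theorem~\ref{A}, combined with Amitsur's linear independence argument \cite{Am} (also used in \cite{AB}), shows that these conditions always hold.

\begin{prop}
Let $k$ be uncountable, and let $R$ be a prime $k$-algebra of countable dimension in which every nonzero ideal contains a nonzero idempotent. Then $Z(eRe)$ is an algebraic field extension of $k$ for every nonzero idempotent $e$.
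\end{prop}

\begin{proof}
The algebra $S=eRe$ is prime with identity $e$, so its nonzero central elements are not zero divisors. It therefore suffices to show that $Z(S)$ is algebraic over $k$, which we identify with $ke$.

Suppose that $z\in Z(S)$ is transcendental. Each ideal $R(z-\alpha)R$ with $\alpha\in k$ is nonzero, so it contains a nonzero ideal generated by an idempotent. By Theorem~\ref{A} there are only countably many such ideals. Hence one of them, say $I$, lies in $R(z-\alpha)R$ for all $\alpha$ in an uncountable set $\Lambda\subseteq k$. By primeness there is a nonzero $a\in eIe$. For $\alpha\in\Lambda$ we have
\[
a\in eR(z-\alpha)Re=(z-\alpha)S,
\]
so $a=(z-\alpha)a_\alpha$ for some $a_\alpha\in S$.

Consider a finite relation $\sum_i c_ia_{\alpha_i}=0$ with distinct $\alpha_i\in\Lambda$. Multiplying by $\prod_j(z-\alpha_j)$ gives $q(z)a=0$, where $q(t)=\sum_ic_i\prod_{j\ne i}(t-\alpha_j)$. Thus $q(z)=0$, so $q=0$, and putting $t=\alpha_i$ gives $c_i=0$. The uncountably many elements $a_\alpha$ are therefore linearly independent, a contradiction.
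\end{proof}

So over an uncountable field, the hypothesis on centres in \cite[Theorem~3.2]{AB} is a consequence of the other hypotheses. Over a countable field it is not needed, by \cite{FS}.

\end{document}
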